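# On Expansion of Random Regular Graphs: Bisections Are the Worst Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the expansion (isoperimetric number) of a random $\Delta$-regular graph is determined by its bisection width. For every $\Delta\ge3$ except possibly $\Delta=5$, with high probability every set of minimum expansion is within 15 vertices of being a bisection. For $\Delta\ge15$ it is exactly a bisection. Lower bounds on the bisection width therefore transfer to the expansion. In particular, random cubic graphs have expansion at least $0.2065$, improving the 1992 bound of Kostochka and Melnikov.

## 1 Introduction

Let $G=(V,E)$ be a graph with an even number $n$ of vertices. For $S\subseteq V$, let $\partial(S)$ count the edges between $S$ and $\overline S=V\setminus S$. For $1\le|S|\le n/2$, the expansion of $S$ is $\iota_G(S)=\partial(S)/|S|$. The expansion $\iota(G)$ is the minimum of these ratios. The bisection width $\mathrm{bw}(G)$ is the minimum of $\partial(S)$ over $|S|=n/2$. Clearly $\iota(G)\le2\,\mathrm{bw}(G)/n$.

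For random regular graphs, lower bounds on $\iota(G)$ go back to Bollobás [Bol88]. They were refined in [KM92, AL06, Lam12, KW14] and most recently by Manurangsi [Man26]. It is natural to expect that the least expanding sets are bisections. Lampis [Lam12] assumed this, but, as [Man26] points out, no proof was given. Consequently, unbalanced sets have needed separate treatment, and bounds on the bisection width have not implied bounds on the expansion.

**Our Contributions.** We prove that bisections are indeed the worst case. Put $L=15$ if $\Delta\le14$, and $L=1$ if $\Delta\ge15$.

**Theorem 1.** *Let $\Delta\ge3$ with $\Delta\ne5$. There is $\epsilon>0$ such that a uniformly random $\Delta$-regular graph $G$ asymptotically almost surely (a.a.s.) has the following properties.*

*(a) Every $S$ with $\iota_G(S)=\iota(G)$ has $|S|>n/2-L$. Consequently*
$$\frac{2\,\mathrm{bw}(G)-2\Delta(L-1)}{n}\le\iota(G)\le\frac{2\,\mathrm{bw}(G)}n .$$

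*(b) Every $S$ with $1\le|S|\le n/2$ satisfies $\iota_G(S)\ge\iota(G)+\epsilon\left(\frac12-\frac{|S|+L}{n}\right)$.*

Thus the two quantities agree up to $O(1/n)$, and sets of nearly minimum expansion are nearly balanced.

For cubic graphs, the best known lower bound on the expansion was $1/4.95\approx0.202$ [KM92], and [Man26] asks for an improvement. Theorem 1 and the bisection bound of Lichev and Mitsche [LM23] give one.

**Corollary 2.** *A random cubic graph satisfies $\iota(G)>0.2065$ a.a.s.*

**Overview of Techniques.** The local improvement method of [Lam12, Man26] restricts the union bound to sets that cannot be improved by moving one or two vertices. We use it to show that unbalanced minimizers do not exist at all.

Suppose a minimizer $S$ has expansion $h$ and has room to grow. Then adding any small set $C$ must increase the cut by at least $h|C|$. This is much stronger than asking that the cut not decrease, and we call such sets *rigid*. We show that the expected number of rigid sets is exponentially small for every $h$ between the known lower and upper bounds on $\iota(G)$.

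For large $\Delta$, single vertices suffice and the argument is short. The main work is for $\Delta=3$ and $4$, where we must use connected sets of up to 15 vertices. We count the surviving configurations by cutting them into small trees. The resulting exponent is convex in the size of $S$, so the proof ends with finitely many evaluations of elementary functions, all listed in Table 1.

**Other Related Work.** Improving a cut by moving connected sets is the idea behind the helpful sets of Monien and Preis [MP06] and the winning sets of [LM23]. First moment counts that exploit the structure of optimal cuts in cubic graphs appear in [KM92, LM23]. The bisection width for $\Delta\to\infty$ was determined by Dembo, Montanari and Sen [DMS17]. Aronow and Lopatto [AL26] compare maximum cuts with maximum bisections.

## 2 Preliminaries

Throughout, $\Delta$ is fixed and $n\to\infty$ through even integers.

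### 2.1 Random Regular Graphs and Expansion

In the pairing model, each vertex has $\Delta$ labelled half-edges, and these are matched uniformly at random. An event of probability $o(1)$ in this model also has probability $o(1)$ for a uniformly random simple $\Delta$-regular graph [Wor99]. We use the following published bounds.

**Theorem 3.** *A random $\Delta$-regular graph a.a.s. satisfies the following.*

1. *[Bol88, KM92] $\iota(G)\ge\nu_\Delta$, for a constant $\nu_\Delta>\Delta/2-\sqrt{\Delta\ln2}$. One may take $\nu_3=0.202$, $\nu_4=0.44$ and $\nu_6=1.04$.*
2. *[Lyo17] $2\,\mathrm{bw}(G)/n\le U_\Delta+o(1)$, where $U_\Delta=\frac\Delta\pi\arccos\frac{2\sqrt{\Delta-1}}\Delta\le\frac\Delta2-\frac2\pi\sqrt\Delta$.*
3. *[LM23] If $\Delta=3$, then $0.103295\,n\le\mathrm{bw}(G)\le0.139822\,n$.*
4. *[HLW06, Theorem 4.16] For each fixed $\delta>0$ and a suitable constant $\alpha_0>0$, every $S$ with $|S|\le\alpha_0n$ has $\iota_G(S)\ge\Delta-2-\delta$.*

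### 2.2 Stirling's Approximation

We write $\lesssim$ and $\asymp$ for inequality and equality up to a factor $n^{O(1)}$. The number of perfect matchings on $2j$ points is $M(2j)\asymp2^jj!$. Define
$$\mathcal H(x_1,\dots,x_t)=\Big(\sum_i x_i\Big)\ln\Big(\sum_i x_i\Big)-\sum_i x_i\ln x_i,\qquad H(p)=\mathcal H(p,1-p),\qquad g(x)=\mathcal H(1,x).$$
These functions are concave, and a multinomial coefficient is $\asymp e^{\mathcal H}$ evaluated at its parts.

### 2.3 Counting Fillings

A *filling* of a set of $m$ vertices declares $c$ of their half-edges *external* and perfectly matches the rest. A function $\omega$ is a *bound* for a class of fillings if, for all relevant $m$ and $c$, the class has
$$\lesssim M(\Delta m-c)\,e^{m\,\omega(c/m)}$$
members. The class of all fillings has the bound $\omega^0(\kappa)=\Delta H(\kappa/\Delta)$.

**Lemma 1.** *Suppose $F$ of $2j$ points are called hard, and let $0<w\le1$. The number of perfect matchings in which no two hard points are matched is $\lesssim M(2j)\,w^F(2w-w^2)^{-j}$.*

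*Proof.* We may assume $F\le j$. With $x=F/2j$, the number is
$$\frac{(2j-F)!}{(2j-2F)!}\,M(2j-2F)\asymp M(2j)\,e^{-jJ},\qquad J=(1-2x)\ln(1-2x)-2(1-x)\ln(1-x).$$
Finally, $J$ is the supremum over $w$ of $(1-2x)\ln w+\ln(2-w)$, as one sees by taking $w=(1-2x)/(1-x)$. ∎

A *piece* on $s$ labelled vertices consists of some external half-edges, $s-1$ matched pairs forming a tree, and a labelling of the remaining *free* half-edges as hard or soft. Fix a family of pieces of bounded size that is closed under relabelling. Give them nonnegative weights, equal to 1 unless stated otherwise. For $y,z>0$ and $0<w\le1$, let
$$\Pi=\sum_{s\ge1}\frac{y^s}{s!}\sum_{\text{pieces on }\{1,\dots,s\}}\text{weight}\cdot z^{\#\text{external}}\,w^{\#\text{hard}}.$$
A filling is *assembled* from the family if it arises by partitioning the vertices into pieces and matching the free half-edges with no two hard ones paired. Its weight is the product of the weights of the pieces.

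**Lemma 2.** *Suppose $Q=2w-w^2-2\Pi>0$ and $X=(\Delta m-c)/2-m\ge0$. The assembled fillings have total weight $\lesssim m!\,X!\,y^{-m}z^{-c}(2/Q)^X$.*

*Proof.* Consider partitions into $N$ pieces with $c$ external half-edges in all. The sum over them of weight times $w^{\#\text{hard}}$ is at most $m!\,y^{-m}z^{-c}\,\Pi^N/N!$. Each has $2(N+X)$ free half-edges. Put $\lambda=2/(2w-w^2)$. By Lemma 1, the total weight is
$$\lesssim m!\,y^{-m}z^{-c}\sum_{N\ge0}\frac{\Pi^N}{N!}\,\lambda^{N+X}(N+X)!=m!\,X!\,y^{-m}z^{-c}\,\lambda^X(1-\lambda\Pi)^{-X-1}.$$
Since $\lambda/(1-\lambda\Pi)=2/Q$, the lemma follows. ∎

## 3 Rigid Sets

### 3.1 Local Improvement

Given $S$, the *cross-degree* $k(v)$ is the number of neighbours of $v$ on the other side. For $C\subseteq\overline S$ spanning $e(C)$ edges, define
$$\mathrm{cost}(C)=\partial(S\cup C)-\partial(S)=\Delta|C|-2e(C)-2\sum_{v\in C}k(v).$$
We call $S$ *$h_0$-rigid* if:

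- **(R1)** $\mathrm{cost}(C)>h_0|C|$ for every nonempty $C\subseteq\overline S$ with $|C|\le L$;
- **(R2)** in case $\Delta\le4$, no vertex of $S$ has cross-degree above $\Delta/2$.

**Lemma 3 (Local Optimality).** *Let $\eta\ge0$, and let $S$ minimize $\iota_G(S)+\eta|S|/n$ over $1\le|S|\le n/2$. Put $h=\iota_G(S)$. Suppose $2\le|S|\le n/2-L$, and suppose $h<1$ if $\Delta\le4$. Then $S$ is $h_0$-rigid for every $h_0<h-\eta/2$.*

*Proof.* For $C$ as in (R1), the set $S\cup C$ has size at most $n/2$. Comparing it with $S$ gives
$$\frac{\mathrm{cost}(C)-h|C|}{|S|+|C|}\ge-\frac{\eta|C|}n,$$
so $\mathrm{cost}(C)\ge(h-\eta/2)|C|$. Removing a vertex that violates (R2) lowers the cut by at least $1>h$. This lowers both the expansion and the size, contradicting minimality. ∎

Take the cut half-edges to be external. Then (R1) is a condition on the filling of $\overline S$, and (R2) is a condition on the filling of $S$. We now bound the fillings of $\overline S$ that have no loops or multiple edges and satisfy (R1). Write $m=|\overline S|$, $c=\partial(S)$ and $\kappa=c/m$. Let $K$ be the largest integer strictly below $(\Delta-h_0)/2$.

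### 3.2 Single Vertices and Edges

**Lemma 4.** *Let $z>0$. Let $w=1$, or let $0<w\le1$ if $\Delta-1-2K\le h_0$ and $L\ge2$. The fillings satisfying (R1) have the bound*
$$\omega(\kappa)=\ln\Big(\sum_{k<K}\tbinom\Delta kz^k+\tbinom\Delta Kz^Kw^{\Delta-K}\Big)-\kappa\ln z-\frac{\Delta-\kappa}2\ln(2w-w^2).\tag{A}$$

*Proof.* A single vertex costs $\Delta-2k(v)$, so all cross-degrees are at most $K$. Two adjacent vertices of cross-degree $K$ cost $2(\Delta-1-2K)$. If $\Delta-1-2K\le h_0$ and $L\ge2$, no such pair exists, and we declare the non-external half-edges of these vertices hard.

Apply Lemma 1 for each choice of the external half-edges. The sum of $w^{\#\text{hard}}$ over these choices is at most $z^{-c}Z^m$, where $Z$ is the argument of the first logarithm in (A). ∎

The same argument with $w=1$ bounds the fillings of $S$ satisfying (R2). We use the following bound on that side:
$$\omega_S(h)=\begin{cases}\ln1.375+h\ln8,&\Delta=3\quad(\text{from }z=1/8),\\ \ln2.1704-h\ln0.22,&\Delta=4\quad(\text{from }z=0.22),\\ \omega^0(h),&\Delta\ge6.\end{cases}$$

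### 3.3 Clusters

**Lemma 5.** *In each of the following three cases, the fillings satisfying (R1) have the bound*
$$\omega(\kappa)=-\ln(2y)-\kappa\ln z-\xi\ln(2w-w^2-2\Pi)-g(\xi),\qquad\xi=\frac{\Delta-2-\kappa}2,\tag{B}$$
*provided $2w-w^2-2\Pi>0$ and $\xi\ge0$.*

1. *$\Delta=4$, $h_0=2/5$: $\Pi=y+w^2\big(v+\frac92v^2+27v^3+189v^4\big)$ with $v=4yzw$.*
2. *$\Delta=4$, $h_0=4/7$: $\Pi=y+w^2\big(v+\frac92v^2\big)+27(4yz)^3(4y)^5$ with $v=4yzw$.*
3. *$\Delta=7$, $h_0=3/2$: $\Pi=y(1+7z)+w^2\big(v+\frac{25}2v^2+250v^3\big)$ with $v=21yz^2w^3$.*

*Proof.* Here $K=1,1,2$ respectively. A *cluster* is a component of the graph induced by the vertices of $\overline S$ of cross-degree $K$. A connected set of $s$ such vertices costs at most $(\Delta-2-2K)s+2$, and at most $(\Delta-2-2K)s$ if it contains a cycle. By (R1), clusters are therefore trees with at most $4$, $3$ and $3$ vertices respectively.

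In cases 1 and 3, take the clusters as pieces with hard free half-edges. Take every other vertex as a piece with soft free half-edges. When each vertex has three available half-edges, the number of trees on $s=1,2,3,4$ labelled vertices, divided by $s!$, is $1,\frac92,27,189$. With five available half-edges it is $1,\frac{25}2,250$ for $s=1,2,3$. This gives the stated $\Pi$.

In case 2, consider the five edges leading from a 3-vertex cluster to vertices of cross-degree 0. If two of them end at the same vertex, we get a set of size 4 and cost at most $2$. If one vertex is adjacent to two such clusters, we get a set of size 7 and cost at most $4$. Both contradict (R1). So each 3-vertex cluster has five private neighbours. We include them in its piece and make their remaining half-edges soft. This gives the last term of $\Pi$.

Now apply Lemma 2 with $X=\xi m$, and divide by $M(\Delta m-c)\asymp2^{m+X}(m+X)!$. ∎

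### 3.4 Cubic Graphs

**Lemma 6.** *Let $\Delta=3$, $h_0\in\{\frac15,\frac14\}$, $v>0$ and $0<u\le1$. Put*
$$E=1+v+v^2\Big(1+\frac{u^2}2\Big)+v^3(1+u^2)+\frac{11}4v^4u^4,$$
*omitting the last term if $h_0=\frac14$. For $\kappa\le\frac13$, the fillings satisfying (R1) have the bound*
$$\omega(\kappa)=\kappa\ln\frac{216}{v^2(2u-u^2)}+3\xi\ln(3E)-\ln2-\mathcal H(1,\kappa,\xi),\qquad\xi=\frac{1-3\kappa}2.\tag{C}$$

*Proof.* As in Lemma 4, $\overline S$ consists of $c$ pairwise non-adjacent *boundary* vertices of cross-degree 1, and $m-c$ *inner* vertices of cross-degree 0. A half-edge of an inner vertex is *marked* if it leads to a boundary vertex. The *type* of an inner vertex is its number of marked half-edges.

Let $Y$ be a set of inner vertices with $T$ marked half-edges, leading to $j\le T$ distinct boundary vertices. Let $C$ consist of $Y$ and these $j$ vertices. Then
$$\delta(Y):=\mathrm{cost}(C)-h_0|C|=\sum_{x\in Y}\big(3-h_0-(1+h_0)\,\mathrm{type}(x)\big)-2e(Y)-(1-h_0)(T-j).$$
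Types $0,1,2,3$ contribute $3-h_0$, $2-2h_0$, $1-3h_0$ and $-4h_0$ to the sum. Condition (R1) requires $\delta(Y)>0$ whenever $|C|\le15$.

*Chains.* There is no vertex of type 3. A vertex of type 2 has exactly one inner neighbour. That neighbour has type 0, since otherwise the pair has $\delta\le1-5h_0\le0$. No vertex of type 0 is adjacent to two vertices of type 2, since the triple would have $\delta\le1-7h_0$.

Define a *link* to be either a vertex of type 1 (length 1), or a vertex of type 2 together with its inner neighbour (length 2). Links are disjoint. Each has two further unmarked half-edges, so the links form paths and cycles. A path of total length $\ell$ has $\delta\le2-2h_0\ell$ and $|C|\le2\ell$, and a cycle has $\delta<0$. Any path or cycle of length at least $1/h_0$ contains a path of length $1/h_0$ or $1/h_0+1$. Hence the links form paths of length less than $1/h_0$, which we call *chains*. Both ends of a chain are attached to vertices of type 0 lying in no link.

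*Heavy half-edges.* Call a marked half-edge *heavy* if it belongs to a chain of length 4 or to a vertex of type 2. Chains of length 4 occur only when $h_0=\frac15$. Associate with a heavy half-edge that chain if there is one, and otherwise that vertex. Ignoring the term in $T-j$, the associated set has $\delta\le1-3h_0$. Two associated sets are equal or disjoint.

Suppose two heavy half-edges lead to the same boundary vertex. Then the union of their associated sets has $|C|\le15$ and
$$\delta\le2(1-3h_0)-(1-h_0)\le0.$$
So this does not happen.

*Counting.* Regard the inner vertices as a filling with the $2c$ marked half-edges external. Its pieces are the chains, with two hard ends, and the remaining single vertices, with soft half-edges. Give each heavy half-edge weight $u$, and put $v=6yz$.

An oriented link of length 1 contributes $6yz=v$. An oriented link of length 2 contributes $3yz^2u^2\cdot6y=v^2u^2/2$. In a chain of length 4, all four marked half-edges are heavy, and the orders $1111$, $112$, $121$, $211$, $22$ contribute $(1+\frac32+\frac14)v^4u^4$. Every chain has two orientations, so
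$$\Pi=y+\tfrac12w^2(E-1).$$
Choose $w=1/E$ and $y=1/(3E)$, so that $Q=1/(3E)$. Here $X=(m-3c)/2=\xi m$. By Lemma 2, these inner fillings have total weight
$$\lesssim(m-c)!\,X!\,2^X(36/v^2)^c(3E)^{3X}.$$

There are $\binom mc3^c$ choices for the boundary vertices and their external half-edges. By Lemma 1, there are $\lesssim M(2c)\,u^{\#\text{heavy}}(2u-u^2)^{-c}$ ways to pair the marked half-edges with no two heavy ones together. The factor $u^{\#\text{heavy}}$ is already included in the weight. There are then $c!\,2^c$ ways to attach the pairs to the boundary vertices.

Multiplying these counts and dividing by $M(3m-c)\asymp2^{m+c+X}(m+c+X)!$ gives, up to a polynomial factor,
$$\frac{m!\,c!\,X!}{(m+c+X)!}\;2^{-m}\Big(\frac{216}{v^2(2u-u^2)}\Big)^c(3E)^{3X},$$
which is (C). ∎

## 4 Bisections Are the Worst Case: Proof of Theorem 1

For $\Delta\le18$, we use the intervals $(h_0,h_1]$ listed in Table 1. For $\Delta\ge19$, we use the single interval given by
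$$h_0=\Delta/2-\sqrt{\Delta\ln2},\qquad h_1=\Delta/2-0.636\sqrt\Delta .$$
For each degree, the intervals are consecutive and the smallest $h_0$ is below $\nu_\Delta$. The largest $h_1$ exceeds $U_\Delta$ when $\Delta\ge4$, and exceeds $2\cdot0.139822$ when $\Delta=3$.

**Proposition 7.** *For each of these intervals there is $\epsilon>0$ with the following property. For every fixed $\alpha_0>0$, a.a.s. there is no $h_0$-rigid set $S$ with $\alpha_0n\le|S|\le n/2$ and $h_0<\iota_G(S)\le h_1+\epsilon$.*

We prove this with $\epsilon=0$. The proof rests on finitely many strict inequalities that are continuous in $h_1$, so it remains valid when $h_1$ is increased slightly.

Fix $k=|S|$ and $c=\partial(S)$. Put $m=n-k$, $r=k/m\le1$, $h=c/k$ and $\kappa=c/m=rh$. A pairing is determined by the fillings of the two sides and a bijection between their external half-edges. Let $\omega$ be any bound from Section 3. The expected number of rigid sets with these parameters, counted only when the pairing is simple, is
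$$\lesssim\binom nk\frac{c!\,M(\Delta k-c)\,M(\Delta m-c)}{M(\Delta n)}\,e^{k\omega_S(h)+m\omega(\kappa)}\asymp\exp\Big(m\big[\Theta(r,h)+r\omega_S(h)+\omega(\kappa)\big]\Big),\tag{1}$$
where
$$\Theta(r,h)=-\Big(\frac\Delta2-1\Big)g(r)-\frac\Delta2\Big[rH\Big(\frac h\Delta\Big)+H\Big(\frac{rh}\Delta\Big)\Big].$$
The same estimate holds with $\omega^0$ in place of both $\omega_S$ and $\omega$. Define
$$\Psi(r)=\Theta(r,h_1)+r\omega_S(h_1)+\omega(rh_1),\qquad\tau(r)=\Theta(r,h_1)+r\omega^0(h_1)+\omega^0(rh_1).$$

**Lemma 8.**

1. *The bracket in (1) is at most $\Psi(\kappa/h_1)$. Its version with $\omega^0$ is at most $\tau(\kappa/h_1)$.*
2. *The function $\tau(r)/r$ is increasing on $(0,1]$.*
3. *For each of the bounds (A), (B), (C), the function $\Psi$ is convex.*

*Proof.* In every case $h_1\le\Delta/2-0.6\sqrt\Delta$. Hence $(2-2h_1/\Delta)^\Delta\ge(1+1.2/\sqrt\Delta)^\Delta>4$, that is,
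$$\Big(\frac\Delta2-1\Big)\ln2+\frac\Delta2\ln\Big(1-\frac{h_1}\Delta\Big)>0.\tag{2}$$

For part 1, keep $\kappa$ fixed and let $h=\kappa/r$ vary with $r$. The derivative of the bracket with respect to $r$ is
$$-\Big(\frac\Delta2-1\Big)\ln\Big(1+\frac1r\Big)+\frac\Delta2\ln\Big(1-\frac h\Delta\Big)+\omega_S(h)-h\omega_S'(h).$$
With $\omega^0$ in place of $\omega_S$, the last two terms sum to $-\Delta\ln(1-h/\Delta)$, and the derivative is negative by (2). For $\Delta=3$, they sum to $\ln1.375<\frac12\ln2$. For $\Delta=4$, they sum to $\ln2.1704<\ln2-2\ln0.9$, and $h>0.4$. So the derivative is always negative, and the bracket only increases as we lower $r$ to $\kappa/h_1$.

For part 2, a direct calculation gives
$$r\tau'(r)-\tau(r)=\Big(\frac\Delta2-1\Big)\ln(1+r)+\frac\Delta2\ln\Big(1-\frac{rh_1}\Delta\Big).$$
This function is concave, vanishes at $0$, and is positive at $1$ by (2). So it is positive on $(0,1]$.

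Part 3 follows from the concavity of $\mathcal H$, $H$ and $g$. ∎

There are $O(n^2)$ pairs $(k,c)$, and $\kappa/h_1$ is bounded away from zero when $k\ge\alpha_0n$. By Lemma 8, Proposition 7 therefore reduces to the following two tasks.

- Find $r_0$ with $\tau(r_0)<0$.
- Cover $[r_0,1]$ by intervals $[r_-,r_+]$, each with a bound $\omega$ for which $\Psi(r_-)<0$ and $\Psi(r_+)<0$.

### 4.1 Small Degrees: $\Delta\le18$

Table 1 does both. The parameters are $(z,w)$ for bound (A), $(y,z,w)$ for bound (B), and $(v,u)$ for bound (C). In each block, $r_0$ is the first value of $r_-$.

Every row of kind (A) with $w<1$ has $\Delta-1-2K=h_0$ and $\Delta\le14$, as Lemma 4 requires. Every row of kind (B) has $2w-w^2-2\Pi>0.38$.

| $\Delta$ | $(h_0,h_1]$ | $\tau(r_0)$ | Bound | $[r_-,r_+]$ | $\Psi(r_-)$ | $\Psi(r_+)$ |
|---|---|---|---|---|---|---|
| 3 | (1/5, 1/4] | −.027 | C (.24, .85) | [.4, .7] | −.013 | −.012 |
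| | | | C (.40, .72) | [.7, 1] | −.007 | −.016 |
| 3 | (1/4, .28] | −.008 | C (.21, .88) | [.35, .5] | −.013 | −.014 |
| | | | C (.27, .85) | [.5, .6] | −.009 | −.007 |
| | | | C (.33, .80) | [.6, .7] | −.005 | −.006 |
| | | | C (.45, .70) | [.7, 1] | −.005 | −.004 |
| 4 | (2/5, 4/7] | −.030 | B (.16, .22, .64) | [.5, .75] | −.026 | −.017 |
| | | | B (.13, .41, .52) | [.75, 1] | −.006 | −.011 |
| 4 | (4/7, .67] | −.010 | B (.17, .16, .75) | [.35, .5] | −.020 | −.014 |
| | | | B (.145, .27, .67) | [.5, .65] | −.007 | −.006 |
| | | | B (.11, .55, .55) | [.65, 1] | −.017 | −.058 |
| 6 | (1, 1.4] | −.014 | A (.3, .8) | [.5, .7] | −.015 | −.006 |
| | | | A (.5, .75) | [.7, 1] | −.011 | −.008 |
| 7 | (1, 1.5] | −.081 | A (.5, 1) | [.75, 1] | −.110 | −.149 |
| 7 | (1.5, 1.785] | −.058 | B (.026, .45, .68) | [.5, 1] | −.029 | −.067 |
| 8 | (1, 2] | −.026 | A (.4, .85) | [.7, .85] | −.048 | −.027 |
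| | | | A (.55, .8) | [.85, 1] | −.012 | −.012 |
| 8 | (2, 2.16] | −.061 | A (.5, 1) | [.55, 1] | −.113 | −.177 |
| 9 | (2, 2.565] | −.033 | A (.5, .85) | [.6, 1] | −.083 | −.085 |
| 10 | (2, 2.96] | −.073 | A (.5, 1) | [.6, 1] | −.046 | −.020 |
| 11 | (2, 3] | −.101 | A (2/3, .85) | [.8, 1] | −.170 | −.300 |
| 11 | (3, 3.41] | −.078 | A (2/3, 1) | [.6, 1] | −.130 | −.453 |
| 12 | (3, 3.78] | −.060 | A (2/3, .85) | [.65, 1] | −.169 | −.437 |
| 13 | (3, 4.225] | −.069 | A (2/3, 1) | [.65, 1] | −.059 | −.312 |
| 14 | (3, 4.62] | −.020 | A (2/3, .85) | [.7, 1] | −.118 | −.304 |
| 15 | (4, 5.025] | −.054 | A (2/3, 1) | [.7, 1] | −.043 | −.219 |
| 16 | (4, 5.44] | −.082 | A (2/3, 1) | [.7, 1] | −.257 | −.437 |
| 17 | (5, 5.865] | −.106 | A (2/3, 1) | [.7, 1] | −.487 | −.667 |
| 18 | (5, 6.3] | −.124 | A (2/3, 1) | [.7, 1] | −.146 | −.324 |

*Table 1: Values of $\tau$ and $\Psi$, rounded to three decimals. Only their signs are used.*

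### 4.2 Large Degrees: $\Delta\ge19$

Here $K\le\Delta/4+\frac12\sqrt{\Delta\ln2}$. This implies $K\le\lfloor\Delta/3\rfloor$: it is immediate for $\Delta\ge25$, and follows by taking integer parts for $19\le\Delta\le24$.

We claim that
$$P_\Delta:=\Pr\big[\mathrm{Bin}(\Delta,\tfrac12)\le\lfloor\Delta/3\rfloor\big]<0.095.$$
For fixed $j=\lfloor\Delta/3\rfloor$, this probability decreases with $\Delta$. We have $P_{19}=43796/2^{19}$ and $P_{21}=198440/2^{21}$, both below $0.095$. For $j\ge8$, we have $P_{3j}\le2\binom{3j}j8^{-j}$, which decreases in $j$ and is below $0.088$ at $j=8$. This proves the claim.

Taking $z=w=1$ in (A), we may thus use the constant bound $\omega=\Delta\ln2+\ln0.095$. It gives
$$\Psi(1)=-(\Delta-2)\ln2+\omega=\ln0.38<0.$$

Let $p=h_1/\Delta$, $q=\frac12-1.05/\sqrt\Delta$, $r_0=q/p$ and $\alpha=r_0/(1+r_0)$. Then $0.42\le\alpha\le\frac12$, and
$$\frac{\tau(r_0)}{1+r_0}=H(\alpha)-\frac\Delta2\Big[H(\alpha)-\alpha H(1-p)-(1-\alpha)H(q)\Big].$$
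Since $\alpha(1-p)+(1-\alpha)q=\alpha$ and $H''\le-4$, the square bracket is at least $2\alpha(1-\alpha)(1-p-q)^2$. Also $\Delta(1-p-q)^2=1.686^2>2.84$. With $x=\frac12-\alpha\le0.08$, we obtain
$$\frac{\tau(r_0)}{1+r_0}\le\ln2-2x^2-2.84\big(\tfrac14-x^2\big)<0.$$

Finally, for $t=1.05/\sqrt\Delta$, the power series of $H$ at $\frac12$ gives
$$\Delta\big(\ln2-H(q)\big)\le2\Delta t^2\Big(1+\frac{2t^2}{3(1-4t^2)}\Big)<2.32.$$
Hence
$$\Psi(r_0)=\tau(r_0)+\Delta\big(\ln2-H(q)\big)+\ln0.095<2.32-2.35<0.$$
This completes the proof of Proposition 7. ∎

### 4.3 Completing the Proof

Choose $\epsilon>0$ that works in Proposition 7 for all intervals of the given degree. Take it small enough that $\nu_\Delta-\epsilon$ exceeds the smallest $h_0$, and that every $h_1+\epsilon$ is below $\Delta-2$, and below $1$ if $\Delta\le4$. By Theorem 3, a.a.s. $\iota(G)$ lies between $\nu_\Delta$ and the largest $h_1$.

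Let $\eta\in\{0,\epsilon\}$, let $S$ minimize $\iota_G(S)+\eta|S|/n$, and put $h=\iota_G(S)$. Then $\iota(G)\le h\le\iota(G)+\eta/2$. So one of our intervals satisfies
$$h_0<h-\eta/2\le h_1.$$
In particular $h\le h_1+\epsilon$, and part 4 of Theorem 3 gives $|S|\ge\alpha_0n$.

If $|S|\le n/2-L$, then $S$ is $h_0$-rigid by Lemma 3, contradicting Proposition 7. Hence a.a.s. every minimizer has $|S|>n/2-L$.

The case $\eta=0$ gives (a), since adding at most $L-1$ vertices turns $S$ into a bisection and raises the cut by at most $\Delta(L-1)$. The case $\eta=\epsilon$ shows that the minimum of $\iota_G(S)+\epsilon|S|/n$ is at least $\iota(G)+\epsilon(\frac12-L/n)$, which is (b). ∎

Corollary 2 follows from (a) and part 3 of Theorem 3, since $2\cdot0.103295>0.2065$.

## 5 Conclusion and Research Direction

We have shown that the expansion and the bisection width of a random regular graph are the same problem, for every degree other than 5. We have not determined their common value.

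Our proof does not cover $\Delta=5$, although we expect the theorem to hold there. In that degree, bound (A) is too weak near the available upper bound on $\iota(G)$. The natural stronger constraints involve paths through vertices of cross-degree 1, and these vertices form unbounded clusters, so our decomposition into pieces does not apply directly.

A further question is whether the whole isoperimetric profile $\alpha\mapsto\min_{|S|=\alpha n}\partial(S)/n$ is asymptotically concave. This would explain the phenomenon in all degrees at once.

## References

[AL06] A. Amit and N. Linial. Random lifts of graphs: edge expansion. *Combin. Probab. Comput.* 15, 2006.

[AL26] P. M. Aronow and P. Lopatto. Maximum cut and maximum bisection in random regular graphs. arXiv:2609.19057, 2026.

[Bol88] B. Bollobás. The isoperimetric number of random regular graphs. *European J. Combin.* 9, 1988.

[DMS17] A. Dembo, A. Montanari and S. Sen. Extremal cuts of sparse random graphs. *Ann. Probab.* 45, 2017.

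[HLW06] S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. *Bull. Amer. Math. Soc.* 43, 2006.

[KM92] A. V. Kostochka and L. S. Melnikov. On a lower bound for the isoperimetric number of cubic graphs. In *Probabilistic Methods in Discrete Mathematics*, Petrozavodsk, 1992.

[KW14] B. Kolesnik and N. Wormald. Lower bounds for the isoperimetric numbers of random regular graphs. *SIAM J. Discrete Math.* 28, 2014.

[Lam12] M. Lampis. Local improvement gives better expanders. arXiv preprint, 2012.

[LM23] L. Lichev and D. Mitsche. On the minimum bisection of random 3-regular graphs. *Electron. J. Combin.* 30, 2023. arXiv:2009.00598.

[Lyo17] R. Lyons. Factors of IID on trees. *Combin. Probab. Comput.* 26, 2017.

[Man26] P. Manurangsi. On expansion of random regular graphs: improved lower bounds for small even degrees. arXiv:2604.00488, 2026.

[MP06] B. Monien and R. Preis. Upper bounds on the bisection width of 3- and 4-regular graphs. *J. Discrete Algorithms* 4, 2006.

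[Wor99] N. Wormald. Models of random regular graphs. In *Surveys in Combinatorics*, 1999.
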